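\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{satz}{Theorem}
\renewcommand{\thesatz}{\Alph{satz}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmr}{\operatorname{lmr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Constant Coefficients in the Radial Komatu-Loewner Equation: A Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"ohm and Schlei\ss inger stated that $m$ disjoint slits in a circular slit disk can be generated in exactly one way by the radial Komatu-Loewner equation with constant coefficients, and they wrote out a proof for $m=2$. Starting from Loewner's one-slit theorem, we reduce the problem to $m$ ordinary differential equations. This gives short proofs that, for every $m$, constant coefficients exist and determine the parametrizations, and that they are unique for $m\le2$. The remaining assertion, uniqueness of the coefficients for $m\ge3$, is false. We construct counterexamples in the unit disk.
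\end{abstract}

\section{Introduction and results}

Loewner \cite{Loe} showed that a slit in the unit disk $\D$, however irregular, can be parametrized so that the associated conformal maps obey a differential equation. Komatu \cite{Kom} carried this over to multiply connected domains. The radial form of his equation is due to Bauer and Friedrich \cite{BF}, and B\"ohm and Lauf \cite{BL} extended it to several slits.

A \emph{circular slit disk} is a domain $\Omega=\D\setminus(C_1\cup\dots\cup C_N)$, $N\ge0$, where the $C_j\subset\D$ are disjoint closed proper arcs of circles centered at $0$. A \emph{slit} in $\Omega$ is a Jordan arc which starts on $\partial\D$ and otherwise lies in $\Omega\setminus\{0\}$. A \emph{parametrization} of a slit is a homeomorphism of an interval $[0,T]$ onto it which sends $0$ to the point on $\partial\D$.

A conformal map onto a circular slit disk is always understood to send the outer boundary to $\partial\D$. It is \emph{normalized} if it fixes $0$ and has positive derivative there. For a circular slit disk $D$ and $\xi\in\partial\D$, let $\Phi(\xi,\cdot\,;D)$ be the conformal map of $D$ onto the right half-plane minus vertical segments with $\xi\mapsto\infty$ and $0\mapsto1$. In particular $\Phi(\xi,w;\D)=(\xi+w)/(\xi-w)$. These canonical maps exist and are unique, see \cite[Section 15.6]{Con} and \cite[Theorem 2.3]{Cou}.

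Let $\Gamma_1,\dots,\Gamma_m$ be disjoint slits in $\Omega$. Let $e^L$ be the derivative at $0$ of the normalized map of $\Omega^*:=\Omega\setminus\bigcup_k\Gamma_k$ onto a circular slit disk. Given parametrizations $\delta_k:[0,L]\to\Gamma_k$, let
\[
 h_t:\Omega\setminus\bigcup_k\delta_k[0,t]\to D_t
\]
be the normalized map onto a circular slit disk, and let $\xi_k(t):=h_t(\delta_k(t))$ be the \emph{driving functions}. By \cite{BL}, $h_t$ satisfies the Komatu-Loewner equation for almost all $t$, with coefficients depending on $t$. We call $(\delta_k,\lambda_k)_{k=1}^m$ a \emph{representation with constant coefficients} if $\lambda_k>0$, $\sum_k\lambda_k=1$ and
\begin{equation}\label{KLE}
 \dot h_t(z)=h_t(z)\sum_{k=1}^m\lambda_k\,\Phi(\xi_k(t),h_t(z);D_t)
 \qquad\text{for all }t\in[0,L],\ z\in\Omega^*.
\end{equation}

The main theorem of B\"ohm and Schlei\ss inger \cite[Theorem 1]{BS} asserts that there is exactly one such representation, that it satisfies $h_t'(0)=e^t$, and that its driving functions are continuous. Their proof is given for $m=2$, and the general case is said to follow by induction. We prove the following.

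\begin{theorem}\label{main}
Let $\Gamma_1,\dots,\Gamma_m$ be disjoint slits in a circular slit disk.
\begin{enumerate}
\item[(a)] There is a representation with constant coefficients. Every such representation satisfies $h_t'(0)=e^t$ and has continuous driving functions.
\item[(b)] Two representations with the same coefficients coincide.
\item[(c)] If $m\le2$, there is only one representation.
\end{enumerate}
\end{theorem}

This is all of \cite[Theorem 1]{BS} except the uniqueness of the coefficients for $m\ge3$. That assertion cannot be proved, because it is false.

\begin{theorem}\label{counter}
For every $m\ge3$ there are $m$ disjoint analytic slits in $\D$ which have two representations with different constant coefficients.
\end{theorem}

\begin{remark}
For piecewise analytic slits in $\D$, existence and uniqueness are attributed in \cite{BS,RS} to Prokhorov \cite{Pro}. We know his theorem only from these quotations. In the form quoted there, its uniqueness part also needs the restriction $m\le2$, as does \cite[Corollary 2]{BS}. The chordal problem is treated by Roth and Schlei\ss inger \cite{RS} and, for more general hulls, by Starnes \cite{Sta}. We make no claim about the chordal case.
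\end{remark}

The proof in \cite{BS} combines the bang-bang approximation of \cite{RS} with a diagonal argument, a comparison of Riemann sums and several estimates from \cite{BL}. We use none of these. We give each slit its own time $x_k$ and show that \eqref{KLE} is equivalent to a system $a_k(x)\dot x_k=\lambda_k$. Existence is then one application of Schauder's theorem, for all $m$ at once, and uniqueness is a comparison of derivatives at a first point of contact.

Several ingredients have precedents. The factor $a_k$, a squared boundary derivative, goes back to \cite[Lemma 2.8]{LSW}. It appears for circular slit disks in \cite[Theorem 8]{BS2}, which is the closest earlier form of our Proposition \ref{prop}. For $\Omega=\D$ and equal coefficients, the equation for the time change is \cite[Lemma 3.2]{HL}, see also \cite[Section 2]{AHP}. We derive what we need directly, from a variational formula of Hadamard's type. As in \cite{BF,BL}, it comes from writing increments as boundary integrals. The proof of (b) is Kamke's comparison argument \cite{Kam}, and the proof of (c) is the first-crossing argument of \cite[Section 4]{BS}. Theorem \ref{counter} uses Krasnosel'skii's principle that a jump of degree forces bifurcation \cite{Kra}.

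Section 2 contains the reduction to ordinary differential equations. Existence is proved in Section 3 and uniqueness in Section 4. Section 5 contains the counterexample and is not needed for Theorem \ref{main}.

\section{The setting for the proof}

Our starting point is Loewner's theorem for one slit in the unit disk, see \cite{Loe} or \cite[Section 3.3]{Dur}.

\begin{satz}\label{Loewner}
A slit $\Gamma$ in $\D$ has a parametrization $\gamma:[0,\ell]\to\Gamma$ for which the normalized maps $\phi_s:\D\setminus\gamma[0,s]\to\D$ satisfy $\phi_s'(0)=e^s$. The function $\zeta(s):=\phi_s(\gamma(s))$ is continuous, and
$\partial_s\phi_s=\phi_s\,(\zeta(s)+\phi_s)/(\zeta(s)-\phi_s)$.
\end{satz}

Away from $\zeta(s)$ this vector field is holomorphic, bounded and tangent to $\partial\D$. This has two standard consequences.
\begin{enumerate}
\item[(L1)] On $[0,\ell]\times(\overline\D\setminus\Gamma)$, the function $\phi_s(z)$ is continuous and different from $\zeta(s)$.
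\item[(L2)] As $\eps\searrow0$, the curve $\phi_s(\gamma(s,s+\eps])$ shrinks to $\zeta(s)$. The arc of $\partial\D$ onto which $\phi_{s+\eps}$ maps the two sides of $\gamma[s,s+\eps]$ shrinks to $\zeta(s+\eps)$. Both statements hold uniformly in $s$.
\end{enumerate}

Parametrize each $\Gamma_k$ by $\gamma_k:[0,\ell_k]\to\Gamma_k$ as in Theorem \ref{Loewner}, ignoring the other slits and the arcs $C_j$. Put $\ell=(\ell_1,\dots,\ell_m)$ and $X=\prod_k[0,\ell_k]$. Inequalities between vectors are meant componentwise. For $x\in X$ let
\[
 \Omega(x):=\Omega\setminus\bigcup_k\gamma_k[0,x_k].
\]
For $w\in\Omega^*$, let $f_x^w$ map $\Omega(x)$ onto a circular slit disk with $f_x^w(w)=0$ and positive derivative at $w$. The function $G_x^w:=-\log|f_x^w|$ extends continuously to $\overline\D\setminus\{w\}$. It vanishes on the outer boundary of $\Omega(x)$ and is constant on each $C_j$. We write $f_x:=f_x^0$ and
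\begin{gather*}
 \lmr(x):=\log f_x'(0),\qquad \xi_k(x):=f_x(\gamma_k(x_k)),\\
 \Phi_k(x,z):=\Phi\bigl(\xi_k(x),f_x(z);f_x(\Omega(x))\bigr).
\end{gather*}
Thus $\lmr(0)=0$ and $\lmr(\ell)=L$.

\begin{lemma}\label{mean}
Let $u$ be the real part of a holomorphic function in $\Omega(x)$, and suppose that $u$ tends to a constant at each $C_j$. Then, for $z\in\Omega^*$ and all $\rho<1$ close to $1$,
\[
 u(z)=\frac1{2\pi}\int_0^{2\pi}u\circ(f_x^z)^{-1}(\rho e^{i\theta})\,d\theta .
\]
\end{lemma}

\begin{proof}
The function $u\circ(f_x^z)^{-1}$ extends continuously to $\D$, so its circular mean is continuous in $\rho\in[0,1)$. By Cauchy's theorem the mean is locally constant, except possibly at the finitely many radii of the arcs. Hence it is constant.
\end{proof}

Let $x\le y$. Both $f_x^w$ and $f_y^w$ have winding number zero about $0$ along a small loop around $C_j$. So $\log(f_y^w/f_x^w)$ is single-valued in $\Omega(y)$, and Lemma \ref{mean} applies to its real part $G_x^w-G_y^w$. This function is nonnegative on the outer boundary. Letting $\rho\to1$ we get
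\begin{equation}\label{mono}
 G_y^w\le G_x^w\qquad\text{for }x\le y .
\end{equation}

Whenever an index $k$ is fixed, $\phi_s$ and $\zeta(s)$ refer to $\Gamma_k$, and we write
\[
 s=x_k,\qquad g_s:=-\log|\phi_s|,\qquad \psi_x^w:=f_x^w\circ\phi_s^{-1}.
\]

\begin{lemma}\label{local}
Fix $k$ and $w\in\Omega^*$. There are $r,M>0$ such that the following holds for all $x\in X$. The map $\psi_x^w$ extends conformally to the disk $|p-\zeta(s)|<r$, and
\[
 \alpha_k(x,w):=|(\psi_x^w)'(\zeta(s))|\in(0,M].
\]
For $p$ in this disk, and $z=\phi_s^{-1}(p)$ if $|p|<1$, each of
\[
 \bigl||(\psi_x^w)'(p)|-\alpha_k(x,w)\bigr|,\qquad
 \Bigl|\frac{G_x^w(z)}{g_s(z)}-\alpha_k(x,w)\Bigr|,\qquad
 |f_x^w(z)-f_x^w(\gamma_k(s))|
\]
is at most $M|p-\zeta(s)|$.
\end{lemma}

\begin{proof}
Let $E$ be the union of the $C_j$, the slits other than $\Gamma_k$, and a small closed disk about $w$. By (L1), a disk $U$ about $\zeta(s)$ of fixed radius misses $\phi_s(E)$. By \eqref{mono}, $G_x^w\le G_0^w$, and $G_0^w$ is bounded outside $E$. Hence $\psi:=\psi_x^w$ extends by reflection to a conformal map of $U$, and $\psi$ and $1/\psi$ are bounded there independently of $x$.

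On a smaller disk, Cauchy's estimates give the bound for $\alpha_k$ and the first and third inequalities. For the second, $G_x^w(z)/g_s(z)=\log|\psi(p)|/\log|p|$ is an average of $\Re(q\psi'(q)/\psi(q))$ over the radial segment from $p$ to $\partial\D$. The function $q\psi'(q)/\psi(q)$ has uniformly bounded derivative and equals $\alpha_k(x,w)$ at $\zeta(s)$.
\end{proof}

\begin{proposition}\label{prop}
Let $a_k(x):=\alpha_k(x,0)^2>0$.
\begin{enumerate}
\item[(a)] The functions $a_k$ and $\xi_k$ are continuous on $X$.
\item[(b)] If $x\le y$ and $x_k=y_k$, then $a_k(y)\le a_k(x)$.
\item[(c)] The functions $\lmr(x)$ and $f_x(z)$, $z\in\Omega^*$, are of class $C^1$ in $x\in X$, with
\[
 \partial_k\lmr(x)=a_k(x),\qquad \partial_kf_x(z)=a_k(x)\,f_x(z)\,\Phi_k(x,z).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
1) \emph{The increment.} Fix $z,w\in\Omega^*$, and let $y=x+\eps e_k\in X$ with $\eps>0$ small. Let $\beta\subset\partial\D$ be the arc in (L2). On the outer boundary of $\Omega(y)$, the function $G_x^w-G_y^w$ equals $G_x^w$ on $\gamma_k(s,s+\eps]$ and vanishes elsewhere. Apply Lemma \ref{mean}, let $\rho\to1$ and substitute $e^{i\theta}=\psi_y^z(p)$. This gives
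\[
 (G_x^w-G_y^w)(z)=\frac1{2\pi}\int_\beta G_x^w(\phi_{s+\eps}^{-1}(p))\,|(\psi_y^z)'(p)|\,|dp| .
\]
The ordinary mean value property gives
\[
 \eps=(g_s-g_{s+\eps})(0)=\frac1{2\pi}\int_\beta g_s(\phi_{s+\eps}^{-1}(p))\,|dp| .
\]
By (L2) and Lemma \ref{local}, the quotient of the two integrands is uniformly close to $\alpha_k(x,w)\alpha_k(y,z)$. Therefore
\begin{equation}\label{had}
 (G_x^w-G_y^w)(z)=\eps\bigl(\alpha_k(x,w)\,\alpha_k(y,z)+o(1)\bigr)
 \quad\text{as }\eps\to0,\text{ uniformly in }x.
\end{equation}

2) \emph{Continuity and monotonicity.} By \eqref{had}, $G_x^w(z)$ is Lipschitz continuous in $x$ for $z\ne w$. Let $x^0\in X$ and let $\eta>0$ be small. Since $\Omega^*$ is dense in $\D$, we can choose $z\in\Omega^*\setminus\{0,w\}$ with $|\phi_{x_k}(z)-\zeta(x_k)|<\eta$ for $x=x^0$, and hence for all $x$ near $x^0$. For these $x$, Lemma \ref{local} shows that $\alpha_k(x,w)$ is within $M\eta$ of the continuous function $G_x^w(z)/g_{x_k}(z)$. So $\alpha_k(\cdot,w)$ is continuous. As $\alpha_k(x,0)$ is the limit of $G_x^0/g_s$ at the tip, \eqref{mono} gives (b).

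3) \emph{The kernel.} We claim that
\begin{equation}\label{kernel}
 \Re\Phi_k(x,z)=\alpha_k(x,z)/\alpha_k(x,0),\qquad z\in\Omega^*.
\end{equation}
By reflection, $\Phi_k(x,\phi_s^{-1}(p))$ has a simple pole at $\zeta(s)$ and is imaginary on $\partial\D$ nearby. So it differs from $c\,(\zeta(s)+p)/(\zeta(s)-p)$, for some real $c$, by a function holomorphic at $\zeta(s)$. Change the variable to $q=\psi_x^z(p)$ and put $\xi=\psi_x^z(\zeta(s))$. Then
\[
 \Phi_k\bigl(x,(f_x^z)^{-1}(q)\bigr)-c\,\alpha_k(x,z)\,\frac{\xi+q}{\xi-q}
\]
is holomorphic near $\partial\D$ and imaginary on $\partial\D$. Lemma \ref{mean} with $\rho\to1$ gives $\Re\Phi_k(x,z)=c\,\alpha_k(x,z)$. Taking $z=0$ determines $c$ and proves \eqref{kernel}.

4) \emph{Conclusion.} Consider the holomorphic functions on $\Omega^*$ with nonnegative real part whose value at $0$ lies in a fixed bounded real interval. They form a locally bounded family. In this family, pointwise convergence of the real parts therefore implies locally uniform convergence.

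By \eqref{kernel} and step 2, it follows that $\Phi_k(x,z)$ is continuous in $x$. By \eqref{mono} and \eqref{had} with $w=0$, the functions $\eps^{-1}\log(f_y/f_x)$, taken real at $0$, also lie in such a family, uniformly in $x$. Hence $\log(f_x(z)/z)$ is Lipschitz continuous in $x$. By \eqref{had}, step 2 and \eqref{kernel}, its right partial derivative in $x_k$ is $a_k(x)\Phi_k(x,z)$. A continuous function with a continuous right derivative is $C^1$. This proves (c), where $z=0$ gives the statement about $\lmr$.

Finally, $\xi_k$ is continuous by the argument of step 2, with $f_x(z)$ in place of $G_x^w(z)/g_{x_k}(z)$.
\end{proof}

All parametrizations of the slits have the form $\delta_k(t)=\gamma_k(x_k(t))$, and then $h_t=f_{x(t)}$.

\begin{lemma}\label{reduction}
Let $x:[0,L]\to X$ be continuous and increasing with $x(0)=0$, and let $\lambda_k>0$. Then $h_t=f_{x(t)}$ satisfies \eqref{KLE} if and only if $x$ is $C^1$ and
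\begin{equation}\label{ODE}
 a_k(x(t))\,\dot x_k(t)=\lambda_k,\qquad k=1,\dots,m .
\end{equation}
Every solution of \eqref{ODE} with $x(0)=0$ satisfies $\lmr(x(t))=t\sum_k\lambda_k$.
\end{lemma}

\begin{proof}
The ``if'' part and the last assertion follow from the chain rule. Now assume \eqref{KLE}, and fix $t$ and $z\in\Omega^*\setminus\{0\}$. As $t'\to t$, Proposition \ref{prop} gives
\[
 \frac{h_{t'}(z)-h_t(z)}{(t'-t)\,h_t(z)}
 =\sum_k\bigl(a_k(x(t))\Phi_k(x(t),z)+o(1)\bigr)\frac{x_k(t')-x_k(t)}{t'-t}.
\]
The difference quotients of the $x_k$ are nonnegative and $\Re\Phi_k>0$, so these quotients stay bounded. Every limit point $(c_1,\dots,c_m)$ of them satisfies
\[
 \sum_k\bigl(a_k(x(t))\,c_k-\lambda_k\bigr)\,\Phi_k(x(t),\cdot)\equiv0 .
\]
The $\Phi_k$ have their poles at different tips, so they are linearly independent. Thus $c_k=\lambda_k/a_k(x(t))$, which proves \eqref{ODE}.
\end{proof}

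\section{Existence}

\begin{proof}[Proof of Theorem \ref{main} (a)]
The functions $b_k:=1/a_k$ are continuous on $X$ and lie between two positive constants. Also $L>0$, by Proposition \ref{prop} (c). On the closed convex set $C([0,L],X)$ define
\[
 (\mathcal Tx)_k(t):=\ell_k\,\frac{\int_0^tb_k(x(\tau))\,d\tau}{\int_0^Lb_k(x(\tau))\,d\tau}.
\]
This is a continuous self-map. Its values are uniformly Lipschitz, so its range is relatively compact. By Schauder's theorem it has a fixed point $x$.

This path runs from $0$ to $\ell$ and solves \eqref{ODE} with $\lambda_k:=\ell_k/\int_0^Lb_k(x(\tau))\,d\tau>0$. Its components are strictly increasing, so the maps $\delta_k:=\gamma_k\circ x_k$ are parametrizations. By Lemma \ref{reduction}, equation \eqref{KLE} holds and $L=\lmr(\ell)=L\sum_k\lambda_k$. Hence $\sum_k\lambda_k=1$.

For any representation, Lemma \ref{reduction} gives $h_t'(0)=e^t$, and the driving functions $\xi_k(x(t))$ are continuous by Proposition \ref{prop} (a).
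\end{proof}

\section{Uniqueness}

By Lemma \ref{reduction}, part (b) of Theorem \ref{main} follows from the next lemma.

\begin{lemma}\label{unique}
Two solutions $x,y:[0,T]\to X$ of \eqref{ODE} with the same positive coefficients and with $x(0)=y(0)=0$ are equal.
\end{lemma}

\begin{proof}
Fix $\vartheta\in(0,1)$ and put $\tilde y(t)=y(\vartheta t)$. Comparing derivatives at $0$, we see that $\tilde y_k(t)<x_k(t)$ for all $k$ and all small $t>0$. Suppose that there is a first time $t>0$ at which this fails. Then $\tilde y(t)\le x(t)$, and for some $k$ we have $\tilde y_k(t)=x_k(t)$ and $\dot{\tilde y}_k(t)\ge\dot x_k(t)$. But Proposition \ref{prop} (b) gives
\[
 \dot{\tilde y}_k(t)=\frac{\vartheta\lambda_k}{a_k(\tilde y(t))}<\frac{\lambda_k}{a_k(x(t))}=\dot x_k(t).
\]
Hence $\tilde y\le x$ on $[0,T]$. Letting $\vartheta\to1$ gives $y\le x$, and by symmetry $y=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
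By (b), we only have to show that the coefficients are unique. This is trivial for $m=1$. For $m=2$, let $x$ and $y$ be the paths of two representations with coefficients $\lambda$ and $\mu$, and suppose that $\lambda_1>\mu_1$. Then $x_1(t)>y_1(t)$ for small $t>0$, while $x_1(L)=y_1(L)$. At the first time $t>0$ with $x_1(t)=y_1(t)$ we have $\dot x_1(t)\le\dot y_1(t)$. Since $\lmr(x(t))=t=\lmr(y(t))$ and $\partial_2\lmr>0$, we also have $x_2(t)=y_2(t)$. Now \eqref{ODE} gives $\lambda_1\le\mu_1$, a contradiction.
\end{proof}

\section{Non-uniqueness for three or more slits}

Let $\Omega=\D$, $m\ge3$ and $\one=(1,\dots,1)$. Consider the open convex set
\[
 \Theta:=\{\theta\in\R^m\mid\theta_1<\dots<\theta_m<\theta_1+2\pi\}.
\]
For $\theta\in\Theta$ define a symmetric positive semidefinite matrix $A(\theta)$ by
\[
 (A(\theta)u)_k:=\frac4m\sum_{j\ne k}\frac{u_k-u_j}{|e^{i\theta_j}-e^{i\theta_k}|^2}.
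\]
These weights are familiar from the commutation relations for SLE \cite{Dub}. For a path $\theta(t)$ in $\Theta$, let $J(t)$ be the matrix solution of
\begin{equation}\label{J}
 \dot J=I-A(\theta(t))\,J,\qquad J(0)=0 .
\end{equation}
The construction has three parts.
\begin{enumerate}
\item We find a path for which $\det J$ changes sign. Bringing some of the points $e^{i\theta_k}$ close together averages the corresponding coordinates, and three such averagings around the circle reverse one direction.
\item We show that the driving functions $e^{i\theta_k}$ and the coefficients $1/m$ generate disjoint slits.
\item We show that $J(t)$ is the derivative of the positions of the tips with respect to the coefficients. The change of sign then forces a second representation.
\end{enumerate}

\begin{lemma}\label{sign}
There are $T>0$ and a polynomial path $\theta:[0,T]\to\Theta$ with $\det J(T)<0$.
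\end{lemma}

\begin{proof}
Let $S_1=\{1,2\}$, $S_2=\{2,\dots,m\}$ and $S_3=\{3,\dots,m,1\}$. Let $\Pi_i$ be the orthogonal projection of $\R^m$ which replaces the coordinates in $S_i$ by their mean. Put $P=\Pi_3\Pi_2\Pi_1$ and $n_k=e_k-\one/m$.

Each $\Pi_i$ fixes $\one$ and preserves $\one^\perp$. On $\one^\perp$, the maps $\Pi_2$ and $\Pi_3$ are the projections onto the lines through $n_1$ and $n_2$, respectively. We have $\Pi_1n_2=(n_1+n_2)/2$, $\Pi_2n_2=-n_1/(m-1)$ and $\Pi_3n_1=-n_2/(m-1)$. Hence
\[
 Pn_2=-\kappa n_2,\qquad \kappa:=\frac{m-2}{2(m-1)^2}>0 .
\]
So $P$ has the eigenvalues $1,-\kappa,0,\dots,0$, and $\det(P+\frac\kappa2I)<0$.

Each $S_i$ consists of cyclically consecutive indices. For small $\eta>0$, choose $\theta^i\in\Theta$ such that the points with indices in $S_i$ follow each other at angular distance $\eta$, while all distances involving another point stay bounded below. Then $A(\theta^i)=A_i+O(1)$, where $A_i$ collects the terms with $j,k\in S_i$. The kernel of the symmetric matrix $A_i$ is the range of $\Pi_i$, and its other eigenvalues are at least $c\eta^{-2}$ for some fixed $c>0$. Therefore
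\[
 e^{-\eta A(\theta^i)}=e^{-\eta A_i}+O(\eta)\to\Pi_i\qquad\text{as }\eta\to0 .
\]

Fix $\theta^0\in\Theta$. Let $\theta(t)$ be the step function which takes the values $\theta^0,\theta^1,\theta^2,\theta^3,\theta^0$ on consecutive intervals of lengths $\sqrt\eta,\ \eta,\ \eta,\ \eta,\ \frac\kappa2\sqrt\eta$. Let $T$ be the total length. A step of length $\tau$ with matrix $A$ changes $J$ into $e^{-\tau A}J+\int_0^\tau e^{-\sigma A}\,d\sigma$, and $\|e^{-\sigma A}\|\le1$. It follows that
\[
 J(T)/\sqrt\eta\to P+\tfrac\kappa2I\qquad\text{as }\eta\to0 .
\]
Fix $\eta$ so small that $\det J(T)<0$.

The Bernstein polynomials of this step function converge to it except at its jumps. Their values lie in the convex hull of $\theta^0,\dots,\theta^3$, a compact subset of $\Theta$. By dominated convergence and Gronwall's inequality, the corresponding matrices $J(T)$ converge. A Bernstein polynomial of large degree therefore has the required property.
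\end{proof}

\begin{lemma}\label{slits}
Let $\theta:[0,T']\to\Theta$ be a polynomial path. Then there are disjoint analytic slits in $\D$, with $L=T'$, which have a representation with coefficients $1/m$ and driving functions $\xi_k=e^{i\theta_k}$.
\end{lemma}

\begin{proof}
The path stays in $\Theta$ slightly beyond $T'$. Solve
\[
 \dot h_t=\frac{h_t}m\sum_k\frac{\xi_k(t)+h_t}{\xi_k(t)-h_t},\qquad h_0(z)=z .
\]
By the elementary theory of this equation \cite[Section 4.2]{Law}, $h_t$ maps $\D\setminus K_t$ conformally onto $\D$, with $h_t(0)=0$ and $h_t'(0)=e^t$. Here $K_t$ is the set of points whose trajectory has ended by time $t$. Trajectories in $\D$ can always be continued backwards to time $0$. They end only by running into one of the points $\xi_k(t)$, since elsewhere the field is regular and tangent to $\partial\D$.

Near $\xi_k(t)$ write $h_t=\xi_k(t)e^{iZ}$, so that $\D$ corresponds to $\operatorname{Im}Z>0$. Then
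\[
 \dot Z=\frac1m\sum_j\cot\frac{Z+\theta_k-\theta_j}2-\dot\theta_k=\frac2{mZ}+b(t,Z),
\]
where $b$ is holomorphic near $[0,T']\times\{0\}$ and real for real arguments. The inverted equation $dt/dZ=mZ/(2+mZb)$ is holomorphic at $Z=0$. Let $\tau(t,Z)$ be the value at $0$ of its solution through $(t,Z)$. This is a holomorphic first integral, real for real arguments, and $\tau=t-\frac m4Z^2+O(Z^3)$. Hence
\[
 \tau=t-Y^2,\qquad Y(t,Z)=\tfrac12\sqrt m\,Z+O(Z^2),
\]
where, for real $t$, $Y(t,\cdot)$ is a local coordinate preserving the upper half-plane.

Consequently, for $t_0>0$, exactly one trajectory in $\D$ runs into $\xi_k(t_0)$ at time $t_0$. Shortly before $t_0$ it is given by
\begin{equation}\label{tip}
 Y=i\sqrt{t_0-t}.
\end{equation}
Let $\delta_k(t_0)$ be its starting point, and put $\delta_k(0)=\xi_k(0)$. By \eqref{tip}, $\delta_k$ is continuous and traces an analytic arc; near $0$ one uses the parameter $\sqrt{t_0}$. Different pairs $(k,t_0)$ give different nonzero points, and $K_t=\bigcup_k\delta_k(0,t]$. Finally, letting $t_0\searrow t$ in \eqref{tip} shows that $h_t$ maps the tip $\delta_k(t)$ to $\xi_k(t)$.
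\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $\theta$ and $T$ from Lemma \ref{sign}, and choose $T'>T$ with $\theta[0,T']\subset\Theta$. Let $\delta_k:[0,T']\to\Gamma_k$ be given by Lemma \ref{slits}. We use the notation of Section 2 for these slits.

\medskip
1) We first show that
\begin{equation}\label{cross}
 \partial_j\log a_k=-\frac{4a_j}{|\xi_j-\xi_k|^2}\qquad\text{on }X,\text{ for }j\ne k .
\end{equation}
For $z\in\Omega^*\setminus\{0\}$, Proposition \ref{prop} (c) gives
\[
 \partial_j\log\frac{G_x^0(z)}{g_{x_k}(z)}
 =-\frac{a_j(x)}{|\xi_j(x)-f_x(z)|^2}\cdot\frac{1-|f_x(z)|^2}{-\log|f_x(z)|}.
\]
Keep $x_k=s$ fixed and let $\phi_s(z)\to\zeta(s)$. By Lemma \ref{local}, $G_x^0(z)/g_s(z)\to\sqrt{a_k(x)}$ and $f_x(z)\to\xi_k(x)$, uniformly in the other coordinates. So the right-hand side tends uniformly to $-2a_j/|\xi_j-\xi_k|^2$, and \eqref{cross} follows.

\medskip
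2) Write $\delta_k=\gamma_k\circ x_k^*$. By Lemma \ref{reduction}, each $x_k^*$ is a $C^1$ diffeomorphism of $[0,T']$ onto $[0,\ell_k]$. Introduce coordinates $y\in[0,T']^m$ on $X$ by $x_k=x_k^*(y_k)$, and put $\hat a_k(y):=m\,a_k(x)\,\dot x_k^*(y_k)$. For the coefficients $\lambda_k=(1+v_k)/m$, the system \eqref{ODE} becomes
\begin{equation}\label{hat}
 \hat a_k(y)\,\dot y_k=1+v_k,\qquad y(0)=0 .
\end{equation}
At the point $y=t\one$ we have $\hat a_k=1$ and $\xi_k=e^{i\theta_k(t)}$ for all $k$. By \eqref{cross}, the derivatives
\[
 \frac{\partial\log\hat a_k}{\partial y_j}=-\frac4m\,\frac{\hat a_j}{|\xi_j-\xi_k|^2},\qquad j\ne k,
\]
exist and are continuous. Integrate them along the segment from $y_k\one$ to $y=t\one+u$, on which the $k$-th coordinate is constant. This gives, uniformly in $t$,
\begin{equation}\label{lin}
 \log\hat a_k(t\one+u)=(A(\theta(t))u)_k+o(|u|)\qquad\text{as }u\to0 .
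\end{equation}

\medskip
3) For small $v\in\R^m$, Peano's theorem gives an increasing solution $y^v$ of \eqref{hat}. It can be continued until one of its components reaches $T'$. Put $u^v(t)=y^v(t)-t\one$. By \eqref{lin} and Gronwall's inequality, $u^v=O(|v|)$, so $y^v$ exists on $[0,T]$. It is unique by Lemma \ref{unique}. Hence, by the Arzel\`a-Ascoli theorem, $u^v(t)$ is continuous in $(t,v)$. Now \eqref{hat} and \eqref{lin} give $\dot u^v=v-A(\theta(t))u^v+o(|v|)$. Comparing with \eqref{J}, we obtain
\[
 u^v(t)=J(t)\,v+o(|v|),\qquad t\in[0,T].
\]

\medskip
4) Since $J(t)=tI+O(t^2)$, there is $t_1\in(0,T)$ with $\det J(t_1)>0$. On a sufficiently small ball $B$ about $0$, the maps $v\mapsto u^v(t_1)$ and $v\mapsto u^v(T)$ therefore have Brouwer degree $+1$ and $-1$ with respect to $0$. By homotopy invariance of the degree, there are $t_*\in[t_1,T]$ and $v\in\partial B$ with $u^v(t_*)=0$, that is,
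\[
 y^v(t_*)=t_*\one=y^0(t_*).
\]
Evaluating $\lmr$ at this point along both paths shows that the positive numbers $\lambda_k=(1+v_k)/m$ have sum $1$.

Finally, apply Lemma \ref{reduction} to the slits $\delta_1[0,t_*],\dots,\delta_m[0,t_*]$, whose functions $a_k$ are restrictions of those above. It shows that $(\delta_k,1/m)_k$ and $(\delta_k\circ y_k^v,\lambda_k)_k$ are both representations of these slits on $[0,t_*]$. Their coefficients differ, because $v\ne0$.
\end{proof}

\end{document}
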